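\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\mF}{\mathfrak F}
\newcommand{\mP}{\mathfrak P}
\newcommand{\mX}{\mathfrak X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ho}{{\scriptstyle\mathbf H}_1}
\newcommand{\HF}{{\scriptstyle\mathbf H}\mF}
\newcommand{\LHF}{{\scriptstyle\mathrm L\mathbf H}\mF}
\newcommand{\Fcd}{\mF\mathrm{cd}}
\newcommand{\Gcd}{\mathrm{Gcd}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\rH}{\mathrm H}
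\newcommand{\tH}{\widetilde{\mathrm H}}

\title[Contractible complexes with prime power stabilizers]{Contractible Complexes with Prime Power Stabilizers and Relative Cohomological Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the countable groups that act on a finite dimensional contractible CW-complex with stabilizers of prime power order. Such an action exists if and only if the group has finite cohomological dimension relative to its finite subgroups and its finite $p$-subgroups satisfy, uniformly in $p$, a Helly-type condition imposed by Smith theory. No bound is needed on the orders of the finite subgroups or on the number of primes dividing them. This gives an algebraic description of the countable groups in Kropholler's class $\Ho\mF$ whose finite subgroups are nilpotent or of bounded rank. As an application, every countable $\LHF$-group with periodic cohomology acts properly on a finite dimensional contractible complex.
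\end{abstract}

\maketitle

\section{Introduction}

In \cite{krop}, Kropholler built a hierarchy of groups out of actions on finite dimensional contractible CW-complexes. For a class of groups $\mX$, its first stage $\Ho\mX$ consists of the groups admitting such an action with all stabilizers in $\mX$. Let $\mF$ be the class of finite groups. The Kropholler--Mislin conjecture predicts that every $\Ho\mF$-group $G$ has a finite dimensional model for $\underline EG$, the classifying space for proper actions. Dembegioti, Petrosyan and Talelli \cite[1.3]{DPT} conjectured the same conclusion for $\LHF$-groups with jump Bredon cohomology.

Having a finite dimensional $\underline EG$ is an algebraic property, since it is equivalent to finiteness of the Bredon cohomological dimension \cite{luck1}. As an algebraic counterpart of $\Ho\mF$, Nucinkis \cite{nuc1} introduced the cohomological dimension $\Fcd(G)$ relative to the finite subgroups. It is finite for $\Ho\mF$-groups, and the converse is asked in \cite{LN,GN,SJG}. The converse holds when the lengths of the finite subgroups are bounded, and one then even obtains a finite dimensional $\underline EG$ \cite{KM,luck2,nuc2}. Those proofs go by induction on the length. Gandini and Nucinkis \cite{GN} treated certain groups with unbounded torsion which are assembled by extensions and graphs of groups. Leary and Nucinkis \cite{LN} considered the class $\mP$ of groups of prime power order. They showed that $\Ho\mP$ contains every $\Ho\mF$-group with bounded torsion, but not the locally finite group $\mathrm{SL}_\infty(\Fp)$.

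This paper has two aims. The first is to characterize the countable groups in $\Ho\mP$, with no restriction on their torsion. Besides $\Fcd(G)$, this takes one further invariant.

\begin{defn}\label{def}
Let $G$ be a group and $p$ a prime. For a finite set $\cA$ of finite $p$-subgroups of $G$, let $\Delta(\cA)$ be the simplicial complex whose simplices are the subsets of $\cA$ that generate a finite $p$-group. Let $\lambda_p(G)$ be the least $c\ge 0$ such that
$$\tH_j(\Delta(\cA);\Fp)=0\quad\text{for all $\cA$ and all $j\ge c$},$$
or $\infty$ if there is no such $c$. Set $\lambda(G)=\sup_p\lambda_p(G)$.
\end{defn}

In the language of combinatorics, $\lambda_p(G)$ is a Leray number (see \cite{KaM}). Let $n_\mP(G)$ be the least dimension of a contractible $G$-CW-complex with stabilizers in $\mP$. We prove

\smallskip
\noindent\textbf{Theorem} (Theorem \ref{main}). A countable group $G$ lies in $\Ho\mP$ if and only if $\Fcd(G)$ and $\lambda(G)$ are finite. More precisely,
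$$\max\{\Fcd(G),\lambda(G)\}\le n_\mP(G)\le\max\{5,\ \Fcd(G)+\lambda(G)+3\}.$$

The upper bound is optimal up to the additive constant (Remark \ref{sharp}).

The second aim is to apply this to $\Ho\mF$. We say that $G$ has \emph{bounded rank} if there is an $e$ such that $G$ has no subgroup $(\Z/p)^{e+1}$ for any prime $p$. This allows, for example, cyclic subgroups of all finite orders.

\smallskip
\noindent\textbf{Theorem} (Corollaries \ref{nilp} and \ref{rank}). Let $G$ be countable. If its finite subgroups are nilpotent, then $G\in\Ho\mF$ if and only if $\Fcd(G)$ and $\lambda(G)$ are finite. If $G$ has bounded rank, then $G\in\Ho\mF$ if and only if $\Fcd(G)$ is finite.

\smallskip
It follows that the countable $\Ho\mF$-groups of bounded rank form an extension closed class (Corollary \ref{ext}).

We do not settle the Kropholler--Mislin conjecture or the conjecture of \cite{DPT}, because the fixed sets in our complexes need not be contractible. For countable groups of bounded rank, our results show that the Kropholler--Mislin conjecture is equivalent to Nucinkis' conjecture \cite{nuc2} that finiteness of $\Fcd(G)$ gives a finite dimensional $\underline EG$. For countable groups whose finite subgroups are $p$-groups, we prove it with $\Z_{(p)}$-coefficients (Corollary \ref{pKM}).

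Finally, we turn to free actions. By \cite[7.4]{DPT}, an elementary amenable group acting freely and properly on a manifold homotopy equivalent to a closed manifold has a finite dimensional $\underline EG$. With the weaker conclusion $G\in\Ho\mF$, this extends to the whole hierarchy.

\smallskip
\noindent\textbf{Theorem} (Theorems \ref{periodic} and \ref{free}). Let $G$ be a countable $\LHF$-group. Suppose that $G$ has periodic cohomology after some steps, or that it acts freely on a connected finite dimensional complex with finitely generated homology. Then $G$ lies in $\Ho\mP$, and hence in $\Ho\mF$.

\smallskip
When the torsion is bounded, the periodic case goes back to \cite{KM,MT}.

The proof of the main theorem works one prime at a time. The lower bound extends the nerve argument of \cite[3.5]{LN}. Lemma \ref{perfect} uses the fixed point argument of Brown and Quillen for posets of $p$-subgroups \cite[\S4]{quillen}. For finite groups, contractible complexes were assembled from $p$-local ones by Hambleton and Yal\c{c}\i n \cite[2.1]{HY}. The main point here is a $p$-local dimension bound, Theorem \ref{local}, which depends neither on $p$ nor on the orders of the finite subgroups.

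\section{Notations and Preliminaries}

In a $G$-CW-complex, the stabilizer $G_\sigma$ of a cell $\sigma$ fixes $\sigma$ pointwise. We write $\widetilde C_*$ for the augmented chain complex. The empty complex has reduced homology in degree $-1$, so acyclic complexes are nonempty. By Smith theory, if a finite $p$-group acts on a finite dimensional $\Fp$-acyclic complex, then its fixed set is $\Fp$-acyclic.

Once a prime $p$ is fixed, $R$ denotes $\Z_{(p)}$ and $\cP$ denotes the family of finite $p$-subgroups of $G$, including the trivial one. A \emph{Bredon module} is a contravariant functor from the orbit category of $\cP$ to $R$-modules (see \cite[Chapter 9]{luck1}). The projective dimension of the constant module $\underline R$ is denoted by $\cd_\cP(G;R)$. It is at most $n$ if and only if the Bredon cohomology $\rH^j_\cP(G,M)$ vanishes for all $j>n$ and all $M$.

An exact sequence of $\Z G$-modules is \emph{$\mF$-split} if it splits over every finite subgroup. A module is \emph{$\mF$-projective} if it is a summand of a direct sum of modules induced from finite subgroups. The least length of an $\mF$-split resolution of $\Z$ by $\mF$-projectives is $\Fcd(G)$. The usual homological algebra holds in this relative setting \cite{nuc1}.

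If $\Theta$ is the disjoint union of the $G$-sets $G/F$ with $F$ finite, then the standard resolution $\Z[\Theta^{*+1}]$ is $\mF$-split. Suppose $\Fcd(G)=d$. Then its $d$-th syzygy is $\mF$-projective, hence a summand of $\Z[\Theta^{d+1}]$. So $\Z$ has an $\mF$-split resolution of length $d$ by summands of permutation modules with finite stabilizers.

We use the following known results, in which $\Gcd$ is the Gorenstein cohomological dimension.

\begin{thm}\label{known}\
\begin{enumerate}[\rm(a)]
\item \textup{(\cite{bouc,KW})} If a finite group $F$ acts on a finite dimensional contractible complex $X$, then $\widetilde C_*(X)$ is split exact over $\Z F$. In particular, if $G$ acts on such an $X$ with finite stabilizers, then $\Fcd(G)\le\dim X$.
\item \textup{(\cite{SJG}, \cite[2.20]{holm})} If $m=\Fcd(G)$ is finite, then $m=\Gcd(G)$. Hence $\rH^m(G,L)\ne0$ for some free module $L$, while $\rH^i(G,L)=0$ for all $i>m$ and all $L$ of finite projective dimension.
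\item \textup{(\cite{SJG})} If $N$ is normal in $G$ and $\Fcd(G)$ is finite, then $\Fcd(G)\le\Fcd(N)+\Fcd(G/N)$.
\end{enumerate}
\end{thm}

\begin{lem}\label{fcdaction}
If $G$ acts on a contractible $n$-dimensional complex $X$ and $\Fcd(G_\sigma)\le k$ for every cell $\sigma$, then $\Fcd(G)\le n+k$.
\end{lem}
\begin{proof}
Induction preserves $\mF$-projectives, and by the double coset formula it preserves $\mF$-split sequences. So each $C_i(X)$ has an $\mF$-split $\mF$-projective resolution of length $k$. By Theorem \ref{known}(a), $\widetilde C_*(X)$ is $\mF$-split, and the claim follows by dimension shifting.
\end{proof}

\begin{lem}\label{serre}
If $N\in\Ho\mF$ is a normal subgroup of finite index in $G$, then $\Fcd(G)\le\Fcd(N)$.
\end{lem}
\begin{proof}
Serre's product construction \cite[VIII.3]{brown} gives $G\in\Ho\mF$. Now apply parts (a) and (c) of Theorem \ref{known}.
\end{proof}

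\section{Leray numbers}

In this section we estimate $\lambda_p$. Homology is taken with coefficients in $\Fp$. For a subset $\tau$ of $\cA$, we write $\langle\tau\rangle$ for the subgroup generated by its members. Note that $\lambda_p(H)\le\lambda_p(G)$ whenever $H\le G$.

\begin{lem}\label{leraction}
If $G$ acts on an $\Fp$-acyclic $n$-dimensional complex $X$ and $\lambda_p(G_\sigma)\le r$ for every cell $\sigma$, then $\lambda_p(G)\le n+r$.
\end{lem}
\begin{proof}
Fix $\cA$. Let $D$ be the subcomplex of $C_*(X)\otimes\widetilde C_*(\Delta(\cA))$ spanned by the $\sigma\otimes\tau$ with $\langle\tau\rangle\le G_\sigma$. Here $\tau$ may be empty.

The row belonging to a fixed $\tau$ is the chain complex of $X^{\langle\tau\rangle}$, which is acyclic by Smith theory. Hence $D$ computes $\tH_*(\Delta(\cA))$.

The column belonging to a fixed $\sigma$ is $\widetilde C_*(\Delta(\cA_\sigma))$, where $\cA_\sigma$ consists of the members of $\cA$ contained in $G_\sigma$. It has no homology in degrees $\ge r$. Hence $D$ has no homology in degrees $\ge n+r$.
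\end{proof}

\begin{lem}\label{lerrank}
Let $K$ be a finite normal $p$-subgroup of $G$. If every finite $p$-subgroup of $G/K$ can be generated by $r$ elements, then $\lambda_p(G)\le r$. In particular, $\lambda(F)=0$ for every finite nilpotent group $F$.
\end{lem}
\begin{proof}
Let $(V_i)_{i\in I}$ be a finite family of subspaces of an $s$-dimensional vector space $V$. Let $D(V,I)$ be the quotient of the augmented chain complex of the simplex on $I$ obtained by keeping only the subsets $\tau$ with $\sum_{i\in\tau}V_i=V$.

We claim that $D(V,I)$ has no homology in degrees $\ge s$. This is clear for $I=\emptyset$. Otherwise choose $i\in I$. If $V_i=0$, then adjoining $i$ is a contracting homotopy. If $V_i\neq0$, then $D(V,I\setminus\{i\})$ is a subcomplex, and the quotient is $D(V/V_i,I\setminus\{i\})$ shifted up by one degree. The claim follows by induction on $|I|$.

Now filter $\widetilde C_*(\Delta(\cA))$ by the order of $\langle\tau\rangle K/K$. Each filtration quotient is a direct sum of complexes $D_P$. Here $P$ is a finite $p$-subgroup of $G/K$, and $D_P$ is spanned by the $\tau$ whose image generates $P$. By the Burnside basis theorem, $D_P=D(P/\Phi(P),I)$, where $I$ consists of the members of $\cA$ that map into $P$. Since $\dim P/\Phi(P)\le r$, the claim applies.

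For a finite nilpotent group, take $K$ to be the Sylow $p$-subgroup and $r=0$.
\end{proof}

\begin{cor}\label{boundedrank}
If $G$ has bounded rank, then $\lambda(G)$ is finite.
\end{cor}
\begin{proof}
Suppose that $G$ contains no $(\Z/p)^{e+1}$, and let $P$ be a finite $p$-subgroup. A maximal abelian normal subgroup $A$ of $P$ is self-centralizing and has rank at most $e$. Thus $P/A$ is a $p$-group of automorphisms of $A$. By \cite[Lemma 5]{rose}, such a group can be generated by $e(5e-1)/2$ elements. So $P$ can be generated by $e(5e+1)/2$ elements, independently of $p$, and Lemma \ref{lerrank} applies with $K=1$.
\end{proof}

\section{Bredon cohomology at a prime}

Throughout this section, $G$ is countable, $p$ is a prime, and $c=\lambda_p(G)$ is finite.

We first fix a model for $E_\cP G$. Preorder the countable $G$-set $\Omega=\coprod_{H\in\cP}G/H$ by declaring $x\le y$ if $G_x\le G_y$. Let $E$ be the realization of its nerve. The cells of $E$ are the nondegenerate chains $\sigma=(x_0\le\dots\le x_j)$, and $G_\sigma=G_{x_0}$. For $H\in\cP$, the fixed set $E^H$ is the nerve of a preorder with a least element, so it is contractible. Thus $E$ is a countable model for $E_\cP G$.

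For $\cL\subseteq\cP$, let $E_\cL$ be the full subcomplex on the vertices $x$ with $G_x\in\cL$. The map $x\mapsto G_x$ is an equivalence of categories from this preorder to the poset $\cL$. It therefore induces a homotopy equivalence $E_\cL\to|\cL|$, which is equivariant for any subgroup of $G$ normalizing $\cL$.

\begin{lem}\label{perfect}
Let $S\in\cP$, and let $T\subseteq G$ be a finite set which contains $S$ and is invariant under conjugation by $S$. Let $\cL$ be the set of finite $p$-groups generated by subsets of $T$. For $H\in\cL$, put
$$W=N_S(H)/(S\cap H),\qquad D(H)=C_*(E_{\cL_{\ge H}},E_{\cL_{>H}};R).$$
Then $D(H)$ is a complex of free $RW$-modules, and it is homotopy equivalent to a complex of projective $RW$-modules concentrated in degrees $0,\dots,c$.
\end{lem}
\begin{proof}
The cells forming a basis of $D(H)$ have stabilizer $H$ in $G$. So $S\cap H$ acts trivially and $W$ permutes them freely.

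Put $X=|\cL_{>H}|$, a finite $W$-complex. Since $|\cL_{\ge H}|$ is the cone on $X$, the map $x\mapsto G_x$ gives a $W$-equivariant quasi-isomorphism $D(H)\to\widetilde C_{*-1}(X;R)$.

The assignment $\tau\mapsto\langle\tau\rangle$ maps the face poset of $\Delta(\cL_{>H})$ to $\cL_{>H}$. The faces mapping to elements $\le K$ form a full nonempty simplex. By Quillen's fibre lemma \cite[1.6]{quillen}, $X\simeq\Delta(\cL_{>H})$. Therefore
\begin{equation}\label{vanish}
\tH_{j-1}(X;\Fp)=0\quad\text{for }j>c.
\end{equation}

Next we find a bounded complex $B$ of finitely generated free $RW$-modules and a quasi-isomorphism $\widetilde C_{*-1}(X;R)\to B$. If $W=1$, we take the identity.

Suppose $W\ne1$. Let $V=U/(S\cap H)$ be a nontrivial subgroup of $W$. If $K\in\cL_{>H}$ is normalized by $U$, then $KU$ is a finite $p$-group generated by elements of $T$, so it belongs to $\cL_{>H}$. The group $HU$ also belongs to $\cL_{>H}$, because $U\not\le H$. The inequalities
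$$K\le KU\ge HU$$
show that $X^V$ is contractible. The singular set $X^s=\bigcup_{V\ne1}X^V$ is then contractible, since every intersection of members of this finite cover is again a member. We take $B=C_{*-1}(X,X^s;R)$.

Both $D(H)$ and $B$ are bounded below complexes of free modules, so the quasi-isomorphism $D(H)\to B$ is a homotopy equivalence. By \eqref{vanish}, $B/pB$ has no homology above degree $c$.

Suppose that the top degree $t$ of $B$ exceeds $c$. Then $\partial\colon B_t\to B_{t-1}$ is injective modulo $p$. Since $\Fp W$ is self-injective, it has a retraction modulo $p$, which lifts to a map $\rho\colon B_{t-1}\to B_t$. By Nakayama's lemma, $\rho\partial$ is an automorphism. So $\partial$ is split injective and $B_t$ can be cancelled. Repeating this step proves the lemma.
\end{proof}

Let $M$ be a Bredon module. Define a cochain complex by
$$I^j=\prod_{\dim\sigma=j}M(G/G_\sigma),$$
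the product being over all $j$-cells of $E$, not just over orbit representatives. The coboundary is the simplicial one, formed with the maps $M(G/G_\tau)\to M(G/G_\sigma)$ for $\tau$ a face of $\sigma$. An element $g\in G$ carries the factor of $\sigma$ to the factor of $g\sigma$ by the isomorphism induced by
$$G/G_{g\sigma}\to G/G_\sigma,\qquad xG_{g\sigma}\mapsto xgG_\sigma.$$
Thus $I^*$ is a complex of $RG$-modules. Each $I^j$ is a product of modules coinduced from the trivial $G_\sigma$-modules $M(G/G_\sigma)$, and $(I^*)^G$ computes $\rH^*_\cP(G,M)$.

\begin{prop}\label{finite}
For every finite subgroup $F$ of $G$, the complex $(I^*)^F$ has no cohomology above degree $c+1$.
\end{prop}
\begin{proof}
Let $S$ be a Sylow $p$-subgroup of $F$. The index $[F:S]$ is invertible in $R$, so $(I^*)^F$ is a direct summand of $(I^*)^S$. It suffices to treat $S$.

Exhaust $G$ by finite sets $T_1\subseteq T_2\subseteq\cdots$ as in Lemma \ref{perfect}, and let $\cL_1\subseteq\cL_2\subseteq\cdots$ be the corresponding subsets of $\cP$. Their union is $\cP$. Let $I_k^*$ be the quotient of $I^*$ obtained by keeping only the cells of $E_{\cL_k}$.

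Filter $E_{\cL_k}$ by the subcomplexes of cells with $|G_\sigma|\ge p^a$. This is a finite $S$-invariant filtration, and the induced filtration of $I_k^*$ splits over $S$ in each degree. So $(I_k^*)^S$ has a finite filtration whose quotients are finite products of complexes
$$\Hom_{RW}\bigl(D(H),M(G/H)\bigr),$$
one for each $S$-conjugacy class of subgroups $H\in\cL_k$. By Lemma \ref{perfect}, $(I_k^*)^S$ has no cohomology above degree $c$.

Finally, $(I^*)^S$ is the inverse limit of the complexes $(I_k^*)^S$, and the maps in this tower are surjective. The Milnor exact sequence gives the result.
\end{proof}

\begin{thm}\label{local}
For every countable group $G$ and every prime $p$,
$$\cd_\cP(G;\Z_{(p)})\le\Fcd(G)+\lambda_p(G)+1.$$
\end{thm}
\begin{proof}
We may assume that $d=\Fcd(G)$ and $c=\lambda_p(G)$ are finite. Let $Q_*\to\Z$ be an $\mF$-split resolution of length $d$ by summands of permutation modules with finite stabilizers. Consider the double complex $\Hom_{\Z G}(Q_i,I^j)$.

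For fixed $j$, it is a product of complexes $\Hom_{\Z G_\sigma}(Q_*,M(G/G_\sigma))$. The resolution splits over each $G_\sigma$, so the only cohomology is $(I^j)^G$, in degree zero. Hence the total complex computes $\rH^*_\cP(G,M)$.

For fixed $i$, it is a summand of a product of complexes $(I^*)^F$ with $F$ finite. By Proposition \ref{finite}, it has no cohomology above degree $c+1$. Hence $\rH^j_\cP(G,M)=0$ for $j>d+c+1$.
\end{proof}

\section{$\Ho\mP$-groups}

We now pass from algebra to spaces. The first step is a $p$-local form of the Eilenberg--Ganea construction (compare \cite[13.19]{luck1}).

\begin{lem}\label{realize}
Let $G$ be countable, and suppose $\cd_\cP(G;\Z_{(p)})\le n$ with $n\ge3$. Then there is a countable $G$-CW-complex $X_p$ of dimension at most $n$, with stabilizers in $\cP$, such that $X_p^H$ is $\Z_{(p)}$-acyclic for every $H\in\cP$.
\end{lem}
\begin{proof}
Let $X$ be the $(n-1)$-skeleton of $E$. Each $X^H$ with $H\in\cP$ is $(n-2)$-connected. The Bredon module
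$$K\colon G/H\mapsto\rH_{n-1}(X^H;R)$$
is an $n$-th syzygy of $\underline R$, so it is countably generated and projective.

For each $H\in\cP$, attach a countably infinite family of cells $G/H\times D^{n-1}$ by maps that are constant on each boundary sphere. This preserves the connectivity of the fixed sets and adds to $K$ a free module with infinitely many generators of each type. By the Eilenberg swindle, $K$ is now free.

Choose a basis of elements $b_\alpha\in\rH_{n-1}(X^{H_\alpha};R)$. After multiplying them by integers prime to $p$, we may assume that they are integral classes. By the Hurewicz theorem, they are represented by maps $S^{n-1}\to X^{H_\alpha}$. Attach cells $G/H_\alpha\times D^n$ along these maps. The augmented Bredon chain complex of the result is exact over $R$.
\end{proof}

The second step combines all primes at once. Its cost in dimension does not depend on how many primes occur.

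\begin{prop}\label{glue}
Let $G$ be countable and $n\ge3$. Suppose that for every prime $p$ there is a countable $\Z_{(p)}$-acyclic $G$-CW-complex $X_p$, of dimension at most $n$, whose stabilizers are finite $p$-groups. Then $n_\mP(G)\le n+2$.
\end{prop}
\begin{proof}
Let $Y_p\subseteq X_p$ be the subcomplex of points with nontrivial stabilizer. Attach countably many free orbits of cells to the disjoint union $\coprod_pY_p$ to obtain an $(n-1)$-connected $G$-CW-complex $Z$ of dimension at most $n$. Its stabilizers lie in $\mP$. Put $L=\rH_n(Z;\Z)$, a countable $\Z G$-module.

Fix $p$. We claim that $L\otimes R$ is a projective $RG$-module. All chain complexes in the proof of this claim have coefficients in $R$, and $\Ext$ is taken in the derived category of $RG$. Let $M$ be an $RG$-module.

The cells of $Z$ outside $Y_p$ have finite stabilizers of order prime to $p$. So $C_*(Z,Y_p)$ is a complex of projectives of length at most $n$, and
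$$\Ext^{n+1}(C_*(Z,Y_p),M)=0.$$
The complex $C_*(X_p,Y_p)$ is free of length at most $n$, and $\widetilde C_*(X_p)$ is exact. Hence
$$\Ext^{n+1}(\widetilde C_*(Y_p),M)\cong\Ext^{n+2}(C_*(X_p,Y_p),M)=0.$$
It follows that $\Ext^{n+1}(\widetilde C_*(Z),M)=0$. The only homology of $\widetilde C_*(Z)$ is $L\otimes R$ in degree $n$, so this says that $\Ext^1_{RG}(L\otimes R,M)=0$. The claim follows.

For any right $\Z G$-module $A$, the group $\mathrm{Tor}_1^{\Z G}(A,L)$ therefore vanishes after localizing at each prime. So $L$ is flat. It is also countably presented, so by Lazard's theorem \cite{lazard} it is the direct limit of a sequence of finitely generated free modules. The telescope of this sequence is a free resolution
$$0\to F_1\to F_0\to L\to0.$$
By the Hurewicz theorem, we can attach free orbits of $(n+1)$-cells realizing $F_0\to L$. The resulting complex is $n$-connected, with $(n+1)$-st homology $F_1$. Attaching free orbits of $(n+2)$-cells along a basis of $F_1$ makes it contractible.
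\end{proof}

\begin{thm}\label{main}
For every countable group $G$,
$$\max\{\Fcd(G),\lambda(G)\}\le n_\mP(G)\le\max\{5,\ \Fcd(G)+\lambda(G)+3\}.$$
In particular, $G\in\Ho\mP$ if and only if $\Fcd(G)$ and $\lambda(G)$ are finite.
\end{thm}
\begin{proof}
Theorem \ref{known}(a) gives $\Fcd(G)\le n_\mP(G)$. Groups of prime power order have $\lambda=0$ by Lemma \ref{lerrank}, so Lemma \ref{leraction} gives $\lambda(G)\le n_\mP(G)$.

For the upper bound, assume that both invariants are finite, and put
$$n=\max\{3,\ \Fcd(G)+\lambda(G)+1\}.$$
Theorem \ref{local} and Lemma \ref{realize} provide the complexes $X_p$ required by Proposition \ref{glue}.
\end{proof}

\begin{remk}\label{sharp}
The sum in the upper bound cannot be improved. Let $G=\Z^a\times(\Sigma_3)^b$, where $\Sigma_3$ is the symmetric group and $b\ge1$. Lemmas \ref{serre} and \ref{lerrank} give $\Fcd(G)\le a$ and $\lambda(G)\le b$.

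Let $X$ be a finite dimensional contractible $G$-CW-complex with stabilizers in $\mP$. Let $\cA$ consist of the $3b$ subgroups generated by a transposition in one factor, and put $U=\bigcup_{P\in\cA}X^P$. The nerve of this cover of $U$ is $\Delta(\cA)$, the join of $b$ sets of three points. By Smith theory, $\rH_*(X,U;\mathbb F_2)$ is nonzero and concentrated in degree $b$. The group $\Z^a$ acts trivially on it, since it preserves each $X^P$. As $\Z^a$ acts freely on $X$,
$$\rH_{a+b}(X/\Z^a,U/\Z^a;\mathbb F_2)\ne0.$$
Thus $n_\mP(G)\ge a+b$.
\end{remk}

\section{Applications}

Leary and Nucinkis \cite[3.2]{LN} showed that $\Ho\mF$-groups with bounded torsion lie in $\Ho\mP$. The next result gives the exact condition for countable groups.

\begin{cor}\label{nilp}
For a countable group $G$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $G\in\Ho\mP$;
\item $G\in\Ho\mF$ and $\lambda(F)$ is bounded as $F$ ranges over the finite subgroups of $G$;
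\item $\Fcd(G)$ and $\lambda(G)$ are finite.
\end{enumerate}
In particular, if all finite subgroups of $G$ are nilpotent, then $G\in\Ho\mF$ if and only if {\rm(iii)} holds.
\end{cor}
\begin{proof}
Conditions (i) and (iii) are equivalent by Theorem \ref{main}, and together they imply (ii). Condition (ii) implies (iii) by Theorem \ref{known}(a) and Lemma \ref{leraction}. The last assertion follows from Lemma \ref{lerrank}.
\end{proof}

\begin{cor}\label{rank}
A countable group $G$ of bounded rank lies in $\Ho\mF$ if and only if $\Fcd(G)$ is finite, and it then lies in $\Ho\mP$. If all finite subgroups of prime power order can be generated by $r$ elements, then
$$n_\mP(G)\le\max\{5,\ \Fcd(G)+r+3\}.$$
\end{cor}
\begin{proof}
Combine Theorem \ref{main} with Theorem \ref{known}(a), Lemma \ref{lerrank} and Corollary \ref{boundedrank}.
\end{proof}

For virtually torsion-free groups, $\Fcd(G)\le\mathrm{vcd}(G)$ by Lemma \ref{serre}. So Corollary \ref{rank} is a form of Serre's theorem in which the dimension depends on the ranks of the finite subgroups and not on their lengths.

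\begin{cor}\label{ext}
Let $1\to N\to G\to Q\to1$ be an extension in which $N$ and $Q$ are countable $\Ho\mF$-groups of bounded rank. Then so is $G$.
\end{cor}
\begin{proof}
The group $G$ is countable and has bounded rank. It acts through $Q$ on a finite dimensional contractible complex, and each stabilizer is a finite extension of $N$. By Lemmas \ref{serre} and \ref{fcdaction}, $\Fcd(G)$ is finite. Apply Corollary \ref{rank}.
\end{proof}

Smith theory yields the Kropholler--Mislin conjecture with coefficients in $\Fp$ for groups whose finite subgroups are $p$-groups. Theorem \ref{local} lifts this to characteristic zero, with no assumption on ranks.

\begin{cor}\label{pKM}
Let $G$ be a countable group whose finite subgroups are $p$-groups, acting properly on a contractible $n$-dimensional complex. Then the Bredon cohomological dimension of $G$ over $\Z_{(p)}$, for the family of finite subgroups, is at most $2n+1$. Moreover, $G$ acts properly on a finite dimensional complex in which every finite subgroup has a $\Z_{(p)}$-acyclic, and hence $\Q$-acyclic, fixed set.
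\end{cor}
\begin{proof}
Both $\Fcd(G)$ and $\lambda_p(G)$ are at most $n$ by Theorem \ref{main}. Apply Theorem \ref{local} and Lemma \ref{realize}.
\end{proof}

\begin{remk}
By Corollary \ref{rank}, the conjectures of Kropholler--Mislin and of Nucinkis are equivalent for countable groups of bounded rank. This points to a basic case that we cannot decide. Consider finite cyclic extensions $G_i$ of countable groups $N_i$ with $\cd(N_i)\le d$. The free product of a sequence of such groups has cyclic finite subgroups, and its $\mF$-cohomological dimension is at most $d+1$ by Lemmas \ref{fcdaction} and \ref{serre}. So it lies in $\Ho\mF$. The Kropholler--Mislin conjecture would therefore bound the least dimension of a model for $\underline EG_i$ in terms of $d$ alone. We do not know whether such a bound exists.
\end{remk}

\section{Applications for hierarchically defined groups}

Recall that $\HF$ is the smallest class containing $\mF$ which contains $G$ whenever $G$ acts on a finite dimensional contractible complex with stabilizers in $\HF$. The class $\LHF$ consists of the groups whose finitely generated subgroups lie in $\HF$. The following is the relative version of the jump condition in \cite[6.1]{DPT}.

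\begin{defn}
A group has \emph{jump $\mF$-cohomology of height at most $k$} if each of its subgroups $S$ satisfies either $\Fcd(S)\le k$ or $\Fcd(S)=\infty$.
\end{defn}

\begin{prop}\label{jump}
Let $G$ be a countable $\LHF$-group with jump $\mF$-cohomology of height at most $k$. Then $\Fcd(G)\le k$. If in addition $\lambda(G)$ is finite, then $G\in\Ho\mP$.
\end{prop}
\begin{proof}
The group $G$ is the union of a sequence of finitely generated subgroups. So it acts on a tree with finitely generated stabilizers, and $G\in\HF$.

We argue by transfinite induction along the hierarchy, as in \cite[6.3]{DPT}. The statement is clear for finite groups, and the jump condition passes to subgroups. So we may assume that $G$ acts on a finite dimensional contractible complex whose stabilizers have $\mF$-cohomological dimension at most $k$. By Lemma \ref{fcdaction}, $\Fcd(G)$ is finite, and hence at most $k$. The last assertion is Theorem \ref{main}.
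\end{proof}

A group $G$ has \emph{periodic cohomology after $k$ steps} if, for some $q>0$, the functors $\rH^i(G,-)$ and $\rH^{i+q}(G,-)$ are naturally isomorphic for all $i>k$.

\begin{thm}\label{periodic}
Let $G$ be a countable $\LHF$-group with periodic cohomology after $k$ steps. Then $G$ acts on a contractible complex of dimension at most $k+5$ with stabilizers of prime power order.
\end{thm}
\begin{proof}
By Shapiro's lemma, every subgroup $S$ has periodic cohomology after $k$ steps. Suppose that $m=\Fcd(S)$ is finite. By Theorem \ref{known}(b), there is a free module $L$ with $\rH^m(S,L)\ne0$ and $\rH^{m+q}(S,L)=0$. Hence $m\le k$, and Proposition \ref{jump} gives $\Fcd(G)\le k$.

The group $(\Z/p)^2$ does not have periodic cohomology. So every finite $p$-subgroup of $G$ is cyclic or generalized quaternion \cite[VI.9]{brown}, and Corollary \ref{rank} applies with $r=2$.
\end{proof}

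\begin{thm}\label{free}
Let $G$ be a countable $\LHF$-group acting freely on a connected finite dimensional CW-complex $X$ with finitely generated integral homology. Then $G\in\Ho\mP$.
\end{thm}
\begin{proof}
Put $N=\dim X$. By Corollary \ref{boundedrank} and Proposition \ref{jump}, it suffices to show that $G$ has bounded rank and jump $\mF$-cohomology.

\emph{Bounded rank.} We use an argument of Heller \cite{heller}. Choose $b$ bounding the total dimension of $\rH^*(X;\Fp)$ for all $p$. Let $V\cong(\Z/p)^e$ be a subgroup of $G$ with $e\ge1$. The numbers
$$v_i=\dim\rH^i(V,\Fp)=\binom{e+i-1}{i}$$
are nondecreasing, and $\dim\rH^i(V,A)\le v_i\dim A$ for every finite $\Fp V$-module $A$. Take $i=N+2$. In the spectral sequence
$$\rH^s(V,\rH^t(X;\Fp))\Longrightarrow\rH^{s+t}(X/V;\Fp),$$
the term in position $(i,0)$ must be killed. Therefore $v_i\le b\,v_{i-2}$. Since $v_i/v_{i-2}\ge e^2/i^2$, we obtain $e\le(N+2)\sqrt b$.

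\emph{The jump condition.} Let $S\le G$ have finite $m=\Fcd(S)$. For an abelian group $A$, put
$$h^i(A)=\rH^i(S,\Z S\otimes A).$$
The module $\Z S\otimes A$ has projective dimension at most one, so $h^i(A)=0$ for $i>m$ by Theorem \ref{known}(b).

Since $X$ has finitely generated homology, $\rH^j(X;\Z S\otimes A)\cong\Z S\otimes\rH^j(X;A)$ with the diagonal action, and this is an induced module. So the spectral sequence of the free action of $S$ on $X$ has
$$\mathrm E_2^{i,j}=h^i(\rH^j(X;A)),$$
and it converges to zero in total degrees above $N$.

First let $A$ be an $\Fp$-vector space. Each $\rH^j(X;A)$ is a finite sum of copies of $A$, so the top right nonzero term, if there is one, survives. This forces $h^i(A)=0$ for $i>N$. By the long exact sequences, the same holds for every $A$ of finite exponent.

Now use Theorem \ref{known}(b) to choose a free abelian group $A$ with $h^m(A)\ne0$. Let $t$ be the largest degree with $\rH_t(X;\Q)\ne0$. Then $A$ is a summand of $\rH^t(X;A)$, so $\mathrm E_2^{m,t}\ne0$. All differentials leaving this position vanish. Those entering it start in rows $j>t$, where $\rH^j(X;A)$ has finite exponent, and in columns $i\ge m-N-1$. If $m>2N+1$, they vanish too, and a nonzero term survives in total degree above $N$. This is impossible, so $m\le2N+1$.
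\end{proof}

\begin{remk}
Theorem \ref{free} applies to free, properly discontinuous actions on a connected manifold homotopy equivalent to a closed manifold, which is the setting of \cite[7.4]{DPT}. Indeed, the group is then countable, and the orbit manifold has the homotopy type of a finite dimensional CW-complex.
\end{remk}

\end{document}
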